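# A logarithmic proof of the $A_\infty$ property of harmonic measure on low-dimensional uniformly rectifiable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Mayboroda, and Feneuil, proved that the harmonic measure of a natural degenerate elliptic operator is $A_\infty$ on every uniformly rectifiable set of codimension larger than one. We give a short direct proof for the full range of parameters. The analytic part is one differential inequality for the logarithm of a positive solution. The geometric part follows one scalar and one vector through the scales. Apart from the definition of harmonic measure, the only elliptic theory needed is a classical interior estimate.

## 1. Introduction

### The theorem

Let $0<d<n-1$ be integers. Let $\Gamma\subset\mathbb R^n$ be closed, and let $\sigma$ be a Borel measure supported on $\Gamma$ with

$$C_\sigma^{-1}r^d\le\sigma(B(x,r))\le C_\sigma r^d\qquad(x\in\Gamma,\ r>0).\tag{1}$$

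Write $\Omega=\mathbb R^n\setminus\Gamma$, $\delta(X)=\operatorname{dist}(X,\Gamma)$ and $\Delta(x,r)=\Gamma\cap B(x,r)$. A *corkscrew point* for $\Delta(x,r)$ is a point $X_0$ with $\Lambda^{-1}r\le\delta(X_0)\le|X_0-x|\le\Lambda r$. Here $\Lambda\ge1$ is fixed and depends only on $n,d,C_\sigma$.

A *flat measure* is a positive multiple of Lebesgue measure on an affine $d$-plane. For $X\in\mathbb R^n$ and $r>0$, put

$$\operatorname{dist}_{X,r}(\sigma,\mu)=r^{-d-1}\sup_f\Big|\int f\,d\sigma-\int f\,d\mu\Big|,\qquad \alpha(X,r)=\inf_{\mu\text{ flat}}\operatorname{dist}_{X,r}(\sigma,\mu),$$

where $f$ ranges over the $1$-Lipschitz functions vanishing outside $B(X,r)$. For $x\in\Gamma$, put

$$\mathcal A(x,r)=\frac1{\sigma(\Delta(x,r))}\int_{\Delta(x,r)}\int_0^r\alpha(y,t)^2\,\frac{dt}t\,d\sigma(y).$$

As in [F], we express the *uniform rectifiability* of $\Gamma$ by the condition

$$\mathcal A(x,r)\le C_0\qquad(x\in\Gamma,\ r>0).\tag{2}$$

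By Tolsa [T, Theorem 1.2], under (1) this is equivalent to the original definition of David and Semmes.

Fix $\beta>0$ and $\gamma\in(-1,1)$, and let

$$L=-\operatorname{div}(w\nabla),\qquad w=D_\beta^{\,d+1+\gamma-n},\qquad D_\beta(X)=\Big(\int|X-y|^{-d-\beta}d\sigma(y)\Big)^{-1/\beta}.$$

The *harmonic measure* of $L$, constructed in [DFM2], is the family of Borel probability measures $\omega^X$ on $\Gamma$, $X\in\Omega$, with the following property. For $f\in C_c(\Gamma)$, the function $u_f(X)=\int f\,d\omega^X$ is a weak solution of $Lu=0$ in $\Omega$, and it extends continuously to $\mathbb R^n$ with $u_f=f$ on $\Gamma$.

**Theorem A** ([DM], [F]). *Assume (1) and (2). Then $\omega\in A_\infty(\sigma)$. That is, for each $\varepsilon\in(0,1)$ there is $\tau\in(0,1)$, depending only on $\varepsilon,n,d,\beta,\gamma,C_\sigma,C_0$, such that*

$$\frac{\omega^{X_0}(F)}{\omega^{X_0}(\Delta(x,r))}<\tau\quad\Longrightarrow\quad\frac{\sigma(F)}{\sigma(\Delta(x,r))}<\varepsilon$$

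*whenever $x\in\Gamma$, $r>0$, $F\subset\Delta(x,r)$ is Borel, and $X_0$ is a corkscrew point for $\Delta(x,r)$.*

### Previous proofs

David, Feneuil and Mayboroda [DFM1] treated Lipschitz graphs with small constant. David and Mayboroda [DM] proved Theorem A for $\gamma=0$, using corona decompositions, sawtooth domains and extrapolation. The simplest previous proof known to me is Feneuil's [F], which covers all $\gamma\in(-1,1)$. It has three parts.

1. It quotes a version of the theorem of Kenig, Kirchheim, Pipher and Toro [KKPT] that Carleson estimates for bounded solutions imply $A_\infty$. That theorem rests on the nondegeneracy, doubling and change-of-pole properties of $\omega$.
2. It proves those Carleson estimates by integrating by parts against a divergence-free field, using nontangential maximal functions and Carleson's embedding theorem.
3. It compares that field with $\nabla D_\beta$, using Whitney cubes and estimates for Wasserstein distances between planes.

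### What is new

We prove the following estimate on each ball separately, with no assumption of uniform rectifiability.

**Theorem B.** *Assume (1). There is $C=C(n,d,\beta,\gamma,C_\sigma)$ such that, for $x,r,F,X_0$ as in Theorem A,*

$$\frac{\sigma(F)}{\sigma(\Delta(x,r))}\,\log\frac1{\omega^{X_0}(F)}\le C\big(1+\mathcal A(x,6r)\big),$$

*with the convention $0\cdot\infty=0$.*

Since $\omega^{X_0}(\Delta(x,r))\le1$, Theorem A follows at once, with the explicit value $\tau=\exp(-C(1+C_0)/\varepsilon)$.

There are two simplifications.

- Parts 1 and 2 are both replaced by the pointwise inequality (9) for $\log u$. No $A_\infty$ criterion, Green function, boundary comparison principle, maximal function or Carleson embedding is used.
- In part 3 we test $\sigma$ against the dilates of a single function. These tests see only the density of a flat measure and its point nearest to the origin. So we never compare the directions of two planes, and we need no Whitney cubes or partitions of unity.

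Several ideas are borrowed. The field $H$ below and its use in an integration by parts come from [F], which was inspired by [DEM]. Bounding the difference between the potentials of $\sigma$ and of a flat measure by a sum of $\alpha$-numbers comes from [DFM1, DEM]. The substitution $v=\log u$ is familiar from Moser's work [M], and related logarithmic identities characterize $A_\infty$ weights in [FKP, BES]. The logarithm of the Green function of $L$ is estimated in [DFM3], where Theorem A is an input.

### Conventions and the one estimate we quote

Constants in $\lesssim$ and $\approx$ depend only on $n,d,\beta,\gamma,C_\sigma$, and on an exponent $s$ when one appears. Integrals with no measure indicated are Lebesgue integrals.

We use interior regularity, Harnack's inequality and the interior gradient estimate [GT, Corollary 8.11, Theorems 8.20 and 8.32] in the following form.

**(I)** *Let $a$ be smooth on the unit ball, with $N^{-1}\le a\le N$ and $|\nabla a|\le N$. Every positive weak solution of $\operatorname{div}(a\nabla u)=0$ in that ball is smooth and satisfies $|\nabla u(0)|\le C(n,N)\,u(0)$.*

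## 2. Potentials, and reduction to two propositions

Put $m=n-d-1\ge1$. Let $x\in\Gamma$ and $0<t\le\rho$. By (1), a maximal $t$-separated subset of $\Delta(x,2\rho)$ has $\lesssim(\rho/t)^d$ points. Hence $\mathcal H^{n-1}(\Gamma)=0$, and

$$|B(x,\rho)\cap\{\delta\le t\}|\lesssim\rho^dt^{m+1},\qquad\int_{B(x,\rho)}\delta^{-s}\lesssim\rho^{n-s}\quad(0\le s<m+1).\tag{3}$$

The second bound follows from the first by summing over dyadic $t$.

For $s>0$ and $X\in\Omega$, define

$$U_s(X)=\int\frac{d\sigma(y)}{|X-y|^{d+s}},\qquad H_s(X)=\int\frac{X-y}{|X-y|^{d+s+1}}\,d\sigma(y).$$

These functions are smooth in $\Omega$. Summing (1) over dyadic annuli, and differentiating under the integral, gives

$$|H_s|\le U_s\approx\delta^{-s},\qquad\nabla U_s=-(d+s)H_{s+1}.\tag{4}$$

In particular, $w=U_\beta^{(m-\gamma)/\beta}$ satisfies $|\nabla\log w|\lesssim1/\delta$.

The field $H:=H_m$ has the Newtonian kernel $(X-y)/|X-y|^n$. By Fubini's theorem, which (3) and (4) justify,

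$$-\int H\cdot\nabla\psi=|S^{n-1}|\int\psi\,d\sigma\qquad(\psi\in C_c^\infty(\mathbb R^n)).\tag{5}$$

Thus $\operatorname{div}H=0$ in $\Omega$.

Let $b_s=\int_{\mathbb R^d}(1+|z|^2)^{-(d+s)/2}dz$ and $\kappa=(1-\gamma)(b_m/b_{m+1})^2>0$. Define

$$V=\frac{U_m^2}{U_{m+1}},\qquad E=w\nabla\Big(\frac Vw\Big)-\kappa H.$$

Explicitly,

$$E=\frac{U_m^2}{U_{m+1}}\Big(2\frac{\nabla U_m}{U_m}-\frac{\nabla U_{m+1}}{U_{m+1}}-\frac{m-\gamma}\beta\,\frac{\nabla U_\beta}{U_\beta}\Big)-\kappa H_m.\tag{6}$$

By (4), $V\approx\delta^{1-m}$ and $|E|\lesssim\delta^{-m}$. The next lemma explains the choice of $V$ and $\kappa$.

**Lemma 1.** *If $\sigma$ is replaced by a flat measure in the definitions of $w$, $V$ and $H$, then $E=0$ off its plane.*

*Proof.* Let the measure be $c\,\mathcal H^d|_P$, and let $t=\operatorname{dist}(\cdot,P)$. By scaling, $U_s=cb_st^{-s}$. By symmetry, $H=U_{m+1}\,t\nabla t=cb_{m+1}t^{-m}\nabla t$. So $V=c(b_m^2/b_{m+1})t^{1-m}$, and $V/w$ is a constant multiple of $t^{1-\gamma}$. Therefore $w\nabla(V/w)=(1-\gamma)V\nabla t/t=\kappa H$. ∎

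Replacing $\sigma$ by the measure $A\mapsto\rho^{-d}\sigma(X+\rho A)$ preserves (1) and the $\alpha$-numbers of corresponding balls. At corresponding points it multiplies $w$ by a constant and $E$ by $\rho^m$. So it suffices to prove Theorem B when $x=0$ and $r=1$.

In the next two statements, $0\in\Gamma$, $X_0$ is a corkscrew point for $\Delta(0,1)$, and

$$B=B(0,2),\qquad I=\int_B\frac{|E|^2}V.$$

**Proposition 2.** *Let $u\ge1$ be continuous on $\mathbb R^n$, with $Lu=0$ in $\Omega$ and $u(X_0)\le2$. Then*

$$\int_{\Delta(0,1)}\log u\,d\sigma\lesssim1+I.$$

**Proposition 3.** $I\lesssim1+\mathcal A(0,6)$.

*Proof of Theorem B.* Let $K\subset F$ be compact and nonempty, and let $h>\omega^{X_0}(F)$. The functions $f_j=(1-j\operatorname{dist}(\cdot,K))_+$ decrease to $\mathbf 1_K$, so $u_{f_j}(X_0)\le h$ for large $j$. Then $u=1+u_{f_j}/h$ satisfies the hypotheses of Proposition 2, and $u\ge1/h$ on $K$. The two propositions give

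$$\sigma(K)\log(1/h)\lesssim1+\mathcal A(0,6).$$

Let $\sigma(K)\uparrow\sigma(F)$ and $h\downarrow\omega^{X_0}(F)$, and recall that $\sigma(\Delta(0,1))\approx1$. ∎

## 3. Proof of Proposition 2

Let $v=\log u\ge0$. Apply (I) in $B(Y,\delta(Y)/2)$, rescaled to the unit ball, with coefficient $w/w(Y)$. It shows that $v$ is smooth in $\Omega$ and

$$|\nabla v|\lesssim1/\delta.\tag{7}$$

**Step 1: a rough bound on $v$.** Let $B^*=B(0,2\Lambda)$, let $\bar v$ be the mean of $v$ on $B^*$, and let $Y\in B^*\cap\Omega$. Radial projection from $Y$ is Lipschitz on $\Gamma$, and $\mathcal H^{n-1}(\Gamma)=0$. Hence almost every ray from $Y$ misses $\Gamma$. Integrating (7) along these rays, in polar coordinates, gives

$$|v(Y)-\bar v|\lesssim\int_{B^*}\frac{dZ}{\delta(Z)\,|Z-Y|^{n-1}}\lesssim\log\frac{4\Lambda}{\delta(Y)}.$$

For the last inequality, note that $B(Y,\delta(Y)/2)$ contributes $O(1)$. So does each larger dyadic annulus centered at $Y$, by (3) with $s=1$.

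Taking $Y=X_0$ gives $\bar v\lesssim1$. Hence $1+v\lesssim\delta^{-1/2}$ on $B$, and (3) yields

$$\int_B(1+v)\,\delta^{-m}\lesssim1.\tag{8}$$

**Step 2: the differential inequality.** The equation $Lu=0$ says that $\operatorname{div}(w\nabla v)=-w|\nabla v|^2$. Writing $V\nabla v=(V/w)\,w\nabla v$, we get

$$\operatorname{div}(V\nabla v)=(E+\kappa H)\cdot\nabla v-V|\nabla v|^2.$$

Also $\operatorname{div}(vH)=H\cdot\nabla v$ in $\Omega$. Subtracting and completing the square,

$$\boxed{\ \operatorname{div}(\kappa vH-V\nabla v)=V|\nabla v|^2-E\cdot\nabla v\ \ge\ -\frac{|E|^2}{4V}\quad\text{in }\Omega.\ }\tag{9}$$

**Step 3: integration.** Fix $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$, $|\nabla\phi|\lesssim1$, and $\phi=1$ on $B(0,1)$. For $0<t<1$, let $\eta_t=\min\{1,(\delta/t-1)_+\}$. Since $|\nabla\eta_t|\le t^{-1}\mathbf 1_{\{t\le\delta\le2t\}}$, (3) gives

$$\int_B\delta^{-m}|\nabla\eta_t|\lesssim1.\tag{10}$$

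The function $\phi\eta_t$ is Lipschitz and has compact support in $\Omega$. Multiplying (9) by it and integrating by parts, we obtain

$$\int(\kappa vH-V\nabla v)\cdot\nabla(\phi\eta_t)\le\frac I4.$$

By (4) and (7), $|H|+V|\nabla v|\lesssim\delta^{-m}$. So (8) and (10) bound three of the four terms on the left by a constant. What remains is

$$\int v\phi\;H\cdot\nabla\eta_t\le C(1+I).\tag{11}$$

Now let $t\to0$. For $\psi\in C_c^\infty(B)$, the identity $\operatorname{div}H=0$ in $\Omega$, dominated convergence and (5) give

$$\int\psi\,H\cdot\nabla\eta_t=-\int\eta_t\,H\cdot\nabla\psi\ \longrightarrow\ |S^{n-1}|\int\psi\,d\sigma.$$

By (10), the functions $H\cdot\nabla\eta_t$ are bounded in $L^1(B)$. By uniform approximation, the first integral therefore has the same limit for every $\psi\in C_c(B)$. Taking $\psi=v\phi$, we conclude from (11) that $\int v\phi\,d\sigma\lesssim1+I$. ∎

## 4. Proof of Proposition 3

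Let $\theta=\min\{\beta,1\}$.

**Lemma 4.** *For $X\in\Omega$,*

$$\delta(X)^m|E(X)|\lesssim\sum_{k\ge1}2^{-\theta k}\,\alpha(X,2^k\delta(X)).$$

*Proof.* Within this proof, translate and rescale so that $X=0$ and $\delta(0)=1$. Choose arbitrary flat measures $\mu_1,\mu_2,\dots$, and put

$$a_k=\operatorname{dist}_{0,2^k}(\sigma,\mu_k),\qquad a=\sum_{k\ge1}2^{-\theta k}a_k.$$

It suffices to prove $|E(0)|\lesssim a$ and then take the infimum over each $\mu_k$. Since $|E(0)|\lesssim1$, we may assume that $a$, and hence $a_1$, is smaller than any constant we need.

**Step 1: moments.** For a measure $\nu$ and $R>0$, define

$$M_R(\nu)=R^{-d}\int\Psi(y/R)\,d\nu(y),\qquad\Psi(y)=(1-|y|^2)_+\,(1,y)\in\mathbb R\times\mathbb R^n.$$

The function $\Psi$ is Lipschitz and vanishes outside the unit ball. Hence

$$|M_R(\sigma)-M_R(\mu_k)|\lesssim a_k\qquad(2^{k-2}\le R\le2^k).\tag{12}$$

Let $p_k$ be the point of the plane of $\mu_k$ nearest to $0$. Let $c_k$ be the density of $\mu_k$ multiplied by $\int_{\mathbb R^d}(1-|z|^2)_+dz$. Writing $y=p_k+z$ with $z\perp p_k$, we compute

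$$M_R(\mu_k)=\Phi(c_k,p_k/R),\qquad\Phi(c,q)=c\,(1-|q|^2)_+^{1+d/2}\,(1,q).\tag{13}$$

The map $\Phi$ is bounded and Lipschitz on $[0,C]\times\mathbb R^n$ for each $C$. If $\Phi(c,q)=(z_0,z)$ with $|z|<z_0$, then

$$q=z/z_0,\qquad c=z_0\,(1-|z|^2/z_0^2)^{-1-d/2}.$$

So on each compact convex set $K_\lambda=\{(z_0,z):|z|+\lambda\le z_0\le1/\lambda\}$, $0<\lambda<1$, the inverse of $\Phi$ is Lipschitz, and $c$ lies between two positive constants.

**Step 2: comparing scales.** We have $M_R(\sigma)=0$ for $R\le1$, and $|M_R(\sigma)|\lesssim1$ for all $R$ by (1). If $R\ge2$, then $B(0,3R/4)$ contains a ball of radius $R/4$ centered on $\Gamma$. Thus $(z_0,z)=M_R(\sigma)$ satisfies

$$z_0-|z|\ge R^{-d}\int\Big(1-\frac{|y|^2}{R^2}\Big)_+\Big(1-\frac{|y|}R\Big)\,d\sigma(y)\gtrsim1.$$

So there is a fixed $\lambda$ with $M_R(\sigma)\in K_\lambda$ for all $R\ge2$. Every point within distance $\lambda/4$ of $K_\lambda$ lies in $K_{\lambda/2}$.

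Since $a_1$ is small, (12) with $R=2$ gives $M_2(\mu_1)\in K_{\lambda/2}$, so $c_1\approx1$. Then (12) with $R=1$ gives $(1-|p_1|^2)_+^{1+d/2}\lesssim a_1$, so $|p_1|\ge1/2$. Consequently

$$M_R(\sigma)=M_R(\mu_1)=0\qquad(R\le1/2).\tag{14}$$

We claim that for every $k\ge1$,

$$|M_R(\sigma)-M_R(\mu_1)|\lesssim a_1+\dots+a_k\qquad(2^{k-2}\le R\le2^k).\tag{15}$$

The left side is $\lesssim1$, so we may assume that $a_1+\dots+a_k$ is below a small constant independent of $k$. For $1\le j<k$, (12) then shows that $M_{2^j}(\mu_j)$ and $M_{2^j}(\mu_{j+1})$ lie in $K_{\lambda/2}$, at distance $\lesssim a_j+a_{j+1}$ from each other. Inverting $\Phi$ gives

$$|c_j-c_{j+1}|+2^{-j}|p_j-p_{j+1}|\lesssim a_j+a_{j+1}.$$

Summing over $j$,

$$|c_1-c_k|+2^{-k}|p_1-p_k|\lesssim a_1+\dots+a_k.$$

By (13) and the Lipschitz bound for $\Phi$, it follows that $|M_R(\mu_1)-M_R(\mu_k)|\lesssim a_1+\dots+a_k$ for $R\ge2^{k-2}$. Together with (12), this proves (15).

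**Step 3: from moments to potentials.** Write $U_s^\nu$ and $H_s^\nu$ for the potentials of $\nu\in\{\sigma,\mu_1\}$. Let $\ell_s=\int_1^\infty(1-R^{-2})R^{-d-s-1}dR>0$. Fubini's theorem gives

$$\int_0^\infty M_R(\nu)\,\frac{dR}{R^{1+s}}=\big(\ell_sU_s^\nu(0),\,-\ell_{s+1}H_s^\nu(0)\big).$$

By (14) and (15), for every $s\ge\theta$,

$$|U_s^\sigma(0)-U_s^{\mu_1}(0)|+|H_s^\sigma(0)-H_s^{\mu_1}(0)|\lesssim\sum_{k\ge1}2^{-sk}(a_1+\dots+a_k)\lesssim a.\tag{16}$$

By (4) and (6), $E(0)$ is a fixed rational function of the values at $0$ of

$$U_m,\ U_{m+1},\ U_\beta,\ H_m,\ H_{m+1},\ H_{m+2},\ H_{\beta+1}.$$

All these indices are at least $\theta$, and only the three $U$'s occur in denominators. For $\sigma$, all seven values are bounded and the $U$'s are $\approx1$. So the rational function is Lipschitz on a ball of fixed radius around this list of values. By (16), the list for $\mu_1$ lies within distance $Ca$ of it, and by Lemma 1 the function vanishes there. Since $a$ is small, $|E(0)|\lesssim a$. ∎

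*Proof of Proposition 3.* We return to the normalization $0\in\Gamma$, $B=B(0,2)$. Since $V\approx\delta^{1-m}$ and $m+1=n-d$, Lemma 4 and the Cauchy–Schwarz inequality give

$$\frac{|E(X)|^2}{V(X)}\lesssim\sum_{k\ge1}2^{-\theta k}\,\alpha(X,2^k\delta(X))^2\,\delta(X)^{d-n}.$$

For $X\in B\cap\Omega$, let $S_k(X)$ be the set of pairs $(y,t)$ with

$$y\in\Gamma\cap B(X,2\delta(X)),\qquad2^{k+1}\delta(X)\le t\le2^{k+2}\delta(X).$$

For such a pair, $B(X,2^k\delta(X))\subset B(y,t)$, and therefore $\alpha(X,2^k\delta(X))\le4^{d+1}\alpha(y,t)$. Averaging over $S_k(X)$ and using (1),

$$\alpha(X,2^k\delta(X))^2\,\delta(X)^{d-n}\lesssim\delta(X)^{-n}\iint_{S_k(X)}\alpha(y,t)^2\,\frac{dt}t\,d\sigma(y).$$

We have $S_k(X)\subset\Delta(0,6)\times(0,2^{k+3})$. For fixed $(y,t)$, the points $X$ with $(y,t)\in S_k(X)$ lie in $B(y,2^{-k}t)$ and satisfy $\delta(X)\ge2^{-k-2}t$. The integral of $\delta^{-n}$ over these points is thus $\lesssim1$. By Fubini's theorem,

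$$I\lesssim\sum_{k\ge1}2^{-\theta k}\int_{\Delta(0,6)}\int_0^{2^{k+3}}\alpha(y,t)^2\,\frac{dt}t\,d\sigma(y).$$

Finally, $\alpha(y,t)\le C_\sigma$ for $y\in\Gamma$, as one sees by choosing a plane that misses $B(y,t)$. Using this bound for $t>6$, we get

$$I\lesssim\sum_{k\ge1}2^{-\theta k}\big(\mathcal A(0,6)+k\big)\lesssim1+\mathcal A(0,6).\qquad∎$$

This completes the proofs of Theorems B and A.
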